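# A Short Proof of the Equivariant Włodarczyk Embedding Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Hausen's theorem that a normal complex $\mathbb{C}^*$-variety embeds equivariantly into a toric prevariety, which in the $\mathbb{Q}$-factorial case can be taken simplicial and of affine intersection. The embedding is written down from generators of finitely many modules, and no general position argument is needed. The same proof works for tori of any dimension.

## Introduction

Włodarczyk showed in [11] that toric prevarieties serve as ambient spaces for all normal varieties. In [7], Theorem 9.1, Hausen made the embedding equivariant for a given $\mathbb{C}^*$-action and, for a $\mathbb{Q}$-factorial variety, obtained a simplicial ambient space of affine intersection. We give a short proof of Hausen's theorem in the following stronger form (see Theorem 4.1):

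**Theorem.** *Let an algebraic torus $H$ act on a normal complex variety $Y$. Then there are a toric prevariety $X$, whose big torus contains $H$ as a subtorus, and an $H$-equivariant closed embedding $Y \to X$. For $\mathbb{Q}$-factorial $Y$, one can take $X$ smooth, hence simplicial, and of affine intersection.*

We say that a prevariety is of *affine intersection* if any two of its affine open subsets meet in an affine set. The case $H=\mathbb{C}^*$ gives both assertions of Hausen's theorem. The case of higher-dimensional tori was posed as a question at the end of [7], Section 9. By the examples of [9], the second assertion does not extend to all normal varieties.

In [11] and [7], the character lattice of the big torus is a subgroup of $\mathbb{C}(Y)^*$, and every point of $Y$ receives a cone whose rays belong to divisors without common components. Each function added to the lattice brings new divisors, which have to be controlled in turn. In [7] this takes a construction in four steps, two noetherian inductions and a moving lemma that fails for higher-dimensional tori. A further modification of the ambient space then achieves affine intersection.

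A simpler method is known when $Y$ is divisorial, that is, carries an ample family of line bundles: one uses sections of these bundles as homogeneous coordinates. See Hausen [8] and Brenner and Schröer [4]. In particular, the second assertion of the Theorem is contained in [8]. That method does not cover non-divisorial varieties, for which [8] refers back to [7]. We know of no other proof of the equivariant theorem in that case.

We keep Włodarczyk's idea of attaching a cone to each point. As in [8] and [4], we cover $Y$ by affine sets $Y_i=Y\setminus|D_i|$ and extend sections from $Y_i$ to $Y$ by adding a multiple of $D_i$, but our $D_i$ are merely Weil divisors. The coordinates come from generators of $\mathcal{O}(Y_i)$ and of the modules $\Gamma(Y_i,\mathcal{O}(\pm D_j))$, and they are treated as independent variables. Their zero divisors may therefore overlap or coincide, and nothing has to be moved.

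The new point is Lemma 3.3, which shows that this single choice of coordinates already suffices, also where the $D_j$ are not Cartier. The passage from degrees of coordinates to cones is the Gale duality familiar from Cox's construction [5] and its variants [2], [3]. Besides basic algebraic and toric geometry, we use only Sumihiro's Theorem [10].

Section 1 describes the ambient spaces, and Section 2 gives a criterion for embedding into them. The coordinates are chosen in Section 3, and the Theorem is proved in Section 4. Varieties are complex, irreducible and separated throughout.

## 1 Gluing Cones along Common Faces

Let $M$ and $N$ be dual lattices and set $T:=\operatorname{Hom}(M,\mathbb{C}^*)$. A cone in $N$ means a convex rational polyhedral cone in $N_{\mathbb{R}}$, and $\tau\prec\sigma$ means that $\tau$ is a face of $\sigma$. We put $S_\sigma:=\sigma^\vee\cap M$. If $\sigma$ is strictly convex, then $X_\sigma:=\operatorname{Spec}\mathbb{C}[S_\sigma]$ is an affine toric variety with big torus $T$. The faces of $\sigma$ are the cones $\tau=\sigma\cap u^\perp$ with $u\in S_\sigma$, and by [6], Sections 1.2 and 1.3, one has

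$$S_\tau=S_\sigma+\mathbb{Z}u,\qquad X_\tau=\{x\in X_\sigma;\ \chi^u(x)\neq0\}.\tag{1}$$

Now let $\Sigma=(\sigma_1,\dots,\sigma_r)$ be any family of strictly convex cones in $N$. Glue $X_{\sigma_i}$ to $X_{\sigma_j}$ along the union of the $X_\tau$, where $\tau$ runs through *all* common faces of $\sigma_i$ and $\sigma_j$. These identifications are transitive, so they define a toric prevariety $X_\Sigma$. In the language of [1], Section 2, the fans of common faces form an affine system of fans.

Each cone $\tau$ that is a face of some $\sigma_i$ determines exactly one $T$-orbit of $X_\Sigma$, and the open subset $X_\tau\subset X_\Sigma$ is the union of the orbits belonging to the faces of $\tau$. For any two such cones we thus have

$$X_\tau\cap X_{\tau'}=\bigcup_{\varrho\prec\tau,\ \varrho\prec\tau'}X_\varrho.\tag{2}$$

Recall that a cone is *regular* if it is generated by part of a basis of $N$.

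**1.1 Lemma.** *Let $X\subset X_\Sigma$ be a non-empty union of charts $X_\tau$ with regular cones $\tau$. Then $X$ is a smooth toric prevariety of affine intersection.*

**Proof.** The set $X$ is open and $T$-stable, and regular cones give smooth charts. The common extremal rays of two regular cones $\tau,\tau'$ span a common face $\varrho$, which contains every other common face. So (2) gives $X_\tau\cap X_{\tau'}=X_\varrho$. Hence the diagonal $X\to X\times X$ is an affine morphism, and the assertion follows. □

## 2 An Embedding Criterion

Let a torus $H$ act on a variety $Y$. A function $f\in\mathbb{C}(Y)^*$ is *homogeneous* if there is a character $\chi_f$ of $H$ such that $f(h\cdot y)=\chi_f(h)f(y)$ for all $h\in H$. Suppose that $Y$ is covered by non-empty $H$-stable affine open sets $Y_1,\dots,Y_r$. Let

$$M\to\mathbb{C}(Y)^*,\qquad u\mapsto f^u$$

be a group homomorphism, not necessarily injective, whose values are homogeneous. It defines a homomorphism $\psi\colon H\to T$ by $\psi(h)(u):=\chi_{f^u}(h)$.

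**2.1 Proposition.** *Let $\Sigma=(\sigma_1,\dots,\sigma_r)$ be a family of strictly convex cones in $N$ with the following properties:*

i) *The functions $f^u$, $u\in S_{\sigma_i}$, are regular on $Y_i$ and generate the algebra $\mathcal{O}(Y_i)$.*

ii) *For every $y\in Y$ there is a cone $\tau_y$ such that, whenever $y\in Y_i$, one has $\tau_y=\sigma_i\cap u^\perp$ for some $u\in S_{\sigma_i}$ with $f^u(y)\neq0$.*

*Then there is a closed embedding $\varphi\colon Y\to X_\Sigma$, equivariant with respect to $\psi$, such that $\varphi(y)\in X_{\tau_y}$ for all $y\in Y$.*

**Proof.** By i), the assignment $\chi^u\mapsto f^u$ defines closed embeddings $\varphi_i\colon Y_i\to X_{\sigma_i}$. They are equivariant by the definition of $\psi$.

Let $\tau\prec\sigma_i$. By (1), the set $Y_\tau:=\varphi_i^{-1}(X_\tau)$ is a non-empty principal open subset of $Y_i$, with algebra of functions

$$\mathbb{C}[f^u;\ u\in S_\tau]\subset\mathbb{C}(Y).$$

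An affine open subset of $Y$ is determined by its algebra of functions inside $\mathbb{C}(Y)$. Indeed, since $Y$ is separated, two affine open sets $U,U'$ meet in an affine set whose algebra is generated by $\mathcal{O}(U)$ and $\mathcal{O}(U')$. If these algebras coincide, then $U=U\cap U'=U'$. Consequently the set $Y_\tau$ and the map $Y_\tau\to X_\tau$ depend only on $\tau$, and not on $i$.

If $y\in Y_i\cap Y_j$, then ii) says that $\tau_y$ is a common face of $\sigma_i$ and $\sigma_j$ and that $y\in Y_{\tau_y}$. So $\varphi_i$ and $\varphi_j$ agree near $y$, and the $\varphi_i$ glue to a morphism $\varphi\colon Y\to X_\Sigma$ with $\varphi(y)\in X_{\tau_y}$.

If $y\in Y_j$ and $\varphi(y)\in X_{\sigma_i}$, then (2) gives $\varphi_j(y)\in X_\tau$ for a common face $\tau$ of $\sigma_i$ and $\sigma_j$. Hence $y\in Y_\tau\subset Y_i$. This proves $\varphi^{-1}(X_{\sigma_i})=Y_i$. As every $\varphi_i$ is a closed embedding, so is $\varphi$. □

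## 3 Construction of Homogeneous Coordinates

From now on, $Y$ is a normal variety with an action of a torus $H$. Sumihiro's Theorem [10] states that such a variety is covered by $H$-stable affine open sets. Fix a cover $Y_1,\dots,Y_r$ by non-empty sets of this kind.

Each complement $Y\setminus Y_i$ is empty or of pure codimension one. To recall the reason, let $U$ be an affine open set missing its components of codimension one. Then $U\cap Y_i$ is affine and, by normality, has the same functions as $U$, so that $U\subset Y_i$.

We can therefore choose effective Weil divisors $D_i$ with supports $|D_i|=Y\setminus Y_i$. If $Y$ is $\mathbb{Q}$-factorial, we pass to multiples and take all $D_i$ to be Cartier. Since $H$ is connected, the prime components of the $D_i$ are $H$-stable. Let $e_1,\dots,e_r$ be the standard basis of $\mathbb{Z}^r$, and for $c\in\mathbb{Z}^r$ set

$$D(c):=\sum_j c_jD_j,\qquad \Gamma_i(c):=\Gamma(Y_i,\mathcal{O}(D(c)))\subset\mathbb{C}(Y).$$

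**3.1 Lemma.** *The $\mathcal{O}(Y_i)$-module $\Gamma_i(c)$ is generated by finitely many homogeneous functions.*

**Proof.** The algebra $\mathcal{O}(Y_i)$ is graded by the characters of $H$, and every $H$-stable ideal has finitely many homogeneous generators. In particular, the ideal of $Y_i\cap|D(c)|$ contains a homogeneous $g\neq0$. After replacing $g$ with a power, we have $\operatorname{div}(g)\geq D(c)$ on $Y_i$. Then $g\,\Gamma_i(c)$ is an $H$-stable ideal of $\mathcal{O}(Y_i)$. Take homogeneous generators of this ideal and divide them by $g$. □

**3.2 Construction.** For each $i$ and each $c\in\{0,\pm e_1,\dots,\pm e_r\}$, choose a finite set $G_i(c)\subset\mathbb{C}(Y)^*$ of homogeneous generators of $\Gamma_i(c)$. Take $G_i(0)$ so large that it contains $1$ and generates $\mathcal{O}(Y_i)$ as a $\mathbb{C}$-algebra. Let $R$ be the finite set of all triples $(i,c,f)$ with $f\in G_i(c)$.

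For such a triple, $\operatorname{div}(f)+D(c)$ is effective on $Y_i$, while every prime divisor outside $Y_i$ occurs in $D_i$. So we can fix an integer $k>0$ such that

$$\operatorname{div}(f)+D(c)+kD_i\ \geq\ D_i\qquad\text{for all }(i,c,f)\in R.\tag{3}$$

We think of $a=(i,c,f)\in R$ as a homogeneous coordinate. Its function, its degree and its zero divisor are

$$f_a:=f,\qquad w_a:=c+ke_i,\qquad E_a:=\operatorname{div}(f_a)+D(w_a).$$

The coordinate $a_i:=(i,0,1)$ has degree $ke_i$ and zero divisor $kD_i$. The coordinates not vanishing at a point $y\in Y$ form the set

$$A(y):=\{a\in R;\ y\notin|E_a|\}.$$

By (3), a triple $(i,c,f)\in R$ belongs to $A(y)$ if and only if $y\in Y_i$ and $\operatorname{div}(f)+D(c)=0$ near $y$. In particular, $a_i\in A(y)$ for all $y\in Y_i$. ◇

**3.3 Lemma.** *Let $y\in Y_i$. Then the monoid*

$$P:=\Big\{\sum_{a\in A(y)}n_aw_a;\ \ n_a\in\mathbb{Z},\ \ n_a\geq0\text{ for }a\neq a_i\Big\}$$

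*equals the subgroup $K\subset\mathbb{Z}^r$ generated by those $e_j$ for which $D_j$ is principal near $y$.*

**Proof.** Let $a=(l,c,f)\in A(y)$. Near $y$ we have $D_l=0$ and $D(c)=-\operatorname{div}(f)$. The first equation gives $e_l\in K$. The second gives $c\in K$, because $c$ is zero or of the form $\pm e_j$. Hence $w_a\in K$, which proves $P\subset K$.

Conversely, let $c=\pm e_j$, where $D_j$ is principal near $y$. The stalk of $\mathcal{O}(D(c))$ at $y$ is generated by $G_i(c)$, since $Y_i$ is affine. It is free of rank one over a local ring, so a single $f\in G_i(c)$ generates it. Then $a:=(i,c,f)$ lies in $A(y)$, and $c=w_a-w_{a_i}\in P$. These elements $c$ generate $K$ as a monoid, so $K\subset P$. □

## 4 The Main Result

**4.1 Theorem.** *Let an algebraic torus $H$ act on a normal complex variety $Y$. Then there are a toric prevariety $X$, whose big torus contains $H$ as a subtorus, and an $H$-equivariant closed embedding $Y \to X$. For $\mathbb{Q}$-factorial $Y$, one can take $X$ smooth, hence simplicial, and of affine intersection.*

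**Proof.** Choose coordinates as in 3.2. The Laurent monomials of degree zero in these coordinates form a lattice, and each of them defines a homogeneous rational function:

$$M:=\Big\{u\in\mathbb{Z}^R;\ \sum_{a\in R}u_aw_a=0\Big\},\qquad f^u:=\prod_{a\in R}f_a^{u_a}.$$

For $u\in M$ we have $\sum u_aD(w_a)=0$, and therefore

$$\operatorname{div}(f^u)=\sum_{a\in R}u_aE_a.\tag{4}$$

Let $v_a\in N:=\operatorname{Hom}(M,\mathbb{Z})$ be the linear form $u\mapsto u_a$. For $1\leq i\leq r$ and $y\in Y$, define

$$\sigma_i:=\operatorname{cone}(v_a;\ a\neq a_i),\qquad \tau_y:=\operatorname{cone}(v_a;\ a\notin A(y)).$$

Thus $S_{\sigma_i}$ consists of the $u\in M$ with $u_a\geq0$ for all $a\neq a_i$. We check the hypotheses of Proposition 2.1.

*Property i).* Let $u\in S_{\sigma_i}$. All $E_a$ are effective and $E_{a_i}$ misses $Y_i$, so $f^u$ is regular on $Y_i$ by (4) and normality. For $f\in G_i(0)$, the coordinates $a=(i,0,f)$ and $a_i$ have the same degree. Hence $f=f_a/f_{a_i}$ is of the form $f^u$ with $u\in S_{\sigma_i}$. These functions generate $\mathcal{O}(Y_i)$.

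*Property ii).* Let $y\in Y_i$. The monoid $P$ of Lemma 3.3 is a group, so we can write

$$-\sum_{a\in A(y)}w_a=\sum_{a\in A(y)}n_aw_a$$

with integers $n_a$ that are non-negative for $a\neq a_i$. Set $u_a:=n_a+1$ for $a\in A(y)$ and $u_a:=0$ otherwise. Then $u\in S_{\sigma_i}$. Among the generators $v_a$, $a\neq a_i$, of $\sigma_i$, it annihilates exactly those with $a\notin A(y)$. Since $a_i\in A(y)$, this means $\sigma_i\cap u^\perp=\tau_y$. By (4), the divisor of $f^u$ misses $y$, so $f^u(y)\neq0$.

*Strict convexity.* A point $y$ outside all $|E_a|$ lies in every $Y_i$ and has $\tau_y=\{0\}$. By the preceding paragraph, $\{0\}$ is a face of every $\sigma_i$.

Proposition 2.1 now yields a closed embedding $\varphi$ of $Y$ into $X:=X_\Sigma$, equivariant with respect to $\psi\colon H\to T$. Its image lies in the open toric subset

$$X':=\bigcup_{y\in Y}X_{\tau_y}.$$

Suppose that $Y$ is $\mathbb{Q}$-factorial, and let $y\in Y$. All $D_j$ are Cartier, so by Lemma 3.3 the degrees $w_a$, $a\in A(y)$, generate the group $\mathbb{Z}^r$. Hence arbitrary integers $u_a$, $a\notin A(y)$, can be completed to an element of $M$. In other words, the map

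$$(v_a)_{a\notin A(y)}\colon M\to\mathbb{Z}^{R\setminus A(y)}$$

is surjective. So these $v_a$ are part of a basis of $N$, and $\tau_y$ is regular. By Lemma 1.1, the prevariety $X'$ is smooth and of affine intersection, and we take $X:=X'$ instead.

Finally, to make $H\cong(\mathbb{C}^*)^d$ a subtorus of the big torus, replace $X$, $\varphi$, $\psi$ with $X\times\mathbb{C}^d$, $(\varphi,0)$, $(\psi,\operatorname{id}_H)$. This preserves smoothness and affine intersection. □

The construction also gives embeddings into separated toric varieties.

**4.2 Remark.** *If any two points of $Y$ have a common $H$-stable affine neighbourhood, then in both assertions of Theorem 4.1 one can take $X$ separated.*

**Proof.** Choose the $Y_i$ so that the sets $Y_i\times Y_i$ cover $Y\times Y$. Any two cones $\tau_y,\tau_z$ are then faces of one $\sigma_i$. Hence the $\tau_y$ and their faces form a fan, and by (2), $X'$ is the toric variety of this fan. □

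For trivial $H$, this recovers Włodarczyk's theorem [11] that a normal variety embeds into a toric variety if any two of its points have a common affine neighbourhood.
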